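# Information Spectrum Bounds and the Identifiability Conjecture of Entropic Causal Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic causal inference orients a pair of variables by finding, in each direction, the functional model of least total entropy. Kocaoglu, Dimakis, Vishwanath and Hassibi conjectured that a random model $Y=f(X,E)$ on $n$ states has less entropy than every reverse model when $H(E)\le\log n+O(1)$. Earlier results require $H(E)=o(\log\log n)$. This paper settles the conjecture. As stated, it is false: for a uniformly random noise distribution, the conjectured inequality reverses at $H(E)=\frac23\log n+\frac13\log\log n+O(1)$. We determine when it holds, for every noise alphabet and entropy budget, up to additive constants in the entropies. We also prove that the inference method remains correct for every budget up to $\log n-O(1)$, because the true noise need not be the cheapest forward explanation. The proofs rest on the information spectrum converse for functional representations.

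## I. Introduction

### A. Entropic Causal Inference

Any pair of discrete random variables can be written as $Y=f(X,E)$ with $E$ independent of $X$, and also as $X=g(Y,\tilde E)$ with $\tilde E$ independent of $Y$. Telling cause from effect therefore needs a further principle. Kocaoglu et al. [2] proposed choosing the direction that admits the model of smaller total entropy.

In support of this rule they conjectured that a random causal model beats every reverse model, even with noise entropy $\log n+O(1)$. Compton et al. proved a version for bounded noise entropy [3], and later reached entropy $o(\log\log n)$ [4]. To our knowledge, nothing was known in the remaining range.

### B. Functional Representations and the Information Spectrum

Finding the best model in a given direction is a minimum entropy coupling problem [2], [6]. Shkel and Yadav [1] showed that the information spectrum of a coupling dominates that of each marginal. The resulting entropy bound was found in parallel by Compton et al. [5], who showed that it is tight within $1.23$ bits. Approximation schemes are studied in [7], [8].

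Constant additive guarantees cannot decide the conjecture, since the competing entropies can differ by a negative power of $n$. In this paper, we apply the converse of [1] to a truncated spectrum, which detects differences of this size. We match it with a multiscale coupling. Together, these bounds settle the conjecture (Theorem 3) and prove identifiability up to noise entropy $\log n-O(1)$ (Theorem 4).

Section II formulates the problem and reviews known bounds. Section III contains the main results, and Section IV compares them with earlier work. Section V proves the converse. The other proofs are in the Appendix.

## II. Preliminaries

### A. Notations

Logarithms are natural, $[n]=\{1,\dots,n\}$, and $H_b$ is the binary entropy function. For a probability mass function (PMF) $P$ we write $\|P\|^2=\sum_xP(x)^2$, so that $H(P)\ge-\log\|P\|^2$. The tail of the information spectrum is
$$G_P(t)=\sum_x P(x)\,1\{\log(1/P(x))>t\},$$
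and $H(P)=\int_0^\infty G_P(t)\,dt$.

The letters $c,C$ denote positive absolute constants, which may change between occurrences. *With high probability* (whp) means with probability tending to one as $n\to\infty$, uniformly over the other parameters in the stated range. The inequalities of Bernstein, McDiarmid and Rosenthal can be found in [12].

### B. Problem Formulation

**Definition 1 (Minimum Entropy Functional Representation).** A *common refinement* of nonnegative vectors $\{P_y\}$ of equal mass is a list of atoms that can be grouped to give each $P_y$. For PMFs, $H^\star(\{P_y\})$ is the least entropy of a common refinement. We put
$$H^\star(X|Y)=H^\star(\{P_{X|Y=y}:P_Y(y)>0\}).$$

Thus $H^\star(X|Y)$ is the least entropy of a variable $\tilde E$, on any alphabet, that is independent of $Y$ and satisfies $X=g(Y,\tilde E)$. We call the PMFs $P_{X|Y=y}$ *columns* and the PMFs $P_{Y|X=x}$ *rows*.

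**Definition 2 (Random Causal Model).** Given $n$, a noise alphabet size $m\ge2$ and a budget $h>0$, draw independently:

1. $p$, uniformly from the PMFs on $[n]$;
2. $\pi$, uniformly from the PMFs on $[m]$ with $H(\pi)\le h$;
3. $f$, uniformly from the functions $[n]\times[m]\to[n]$.

Let $X\sim p$ and $E\sim\pi$ be independent, and let $Y=f(X,E)$.

Entropies are computed with $(p,\pi,f)$ held fixed. A statement about a *given* $\pi$ refers to the model in which only $p$ and $f$ are random.

The total entropies of the true model, the best forward model and the best reverse model are
$$T_0=H(X)+H(E),\qquad T_\to=H(X)+H^\star(Y|X),\qquad T_\gets=H(Y)+H^\star(X|Y).$$
Subtracting $H(X,Y)$ gives the *redundancies*
$$R_0=H(E|X,Y),\qquad R_\to=H^\star(Y|X)-H(Y|X),\qquad R_\gets=H^\star(X|Y)-H(X|Y).$$

**Conjecture** ([2], in our notation). If $h=\log n+O(1)$, then $T_0<T_\gets$ whp.

The inference method sees only the joint distribution, and it is correct when $T_\to<T_\gets$. Since $T_\to\le T_0$, the conjectured inequality implies correctness.

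We may write $p(x)=\xi_x/\sum_{x'}\xi_{x'}$ with independent standard exponentials $\xi_x$. Put $\mathcal X_0=\{x:1/3200\le np(x)\le1/1600\}$. By the law of large numbers and a union bound, whp
$$\|p\|^2\le\frac3n,\quad \sum_xp(x)^4\le\frac{30}{n^3},\quad \max_xp(x)\le\frac{2\log n}n,\quad \sum_{x:\,np(x)\ge1}p(x)\ge\frac12,\quad |\mathcal X_0|\ge cn. \tag{1}$$
In particular, $H(X)\ge\log(n/3)$ whp.

### C. Prior Work

The following converse is [1, Theorem 1 and Corollary 1]; see also [5]. Every common refinement $Q$ of the PMFs $\{P_y\}$ satisfies $G_Q\ge\max_yG_{P_y}$, and so
$$H^\star(\{P_y\})\ge\int_0^\infty\max_yG_{P_y}(t)\,dt. \tag{2}$$

In the other direction we use the greedy coupling of [2], with the analysis of [5].

**Lemma 1.** Nonnegative vectors $\{Q_y\}$ of equal mass have a common refinement in which, for every $s>0$, the atoms of size at most $s$ have total mass at most $\max_y\sum_x\min\{Q_y(x),s\}$.

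*Proof.* Repeatedly create an atom of size $\min_y\max_xQ_y(x)$ and subtract it from a largest entry of each vector. Each step exhausts an entry, and the sizes do not increase. When the size is first at most $s$, some vector has all its remaining entries at most $s$. This bounds the remaining mass. ∎

For PMFs on $[n]$, Lemma 1 gives
$$H^\star(\{P_y\})\le\int_0^1\min\{1,ns\}\frac{ds}s=\log n+1. \tag{3}$$

The identifiability proofs in [3], [4] use the weaker bound $H^\star(X|Y)\ge\max_yH(P_{X|Y=y})$. They find a column with entropy of order $\log\log n$ by a balls-and-bins argument. We keep their strategy of searching for an exceptional column.

## III. Main Results

### A. Information Spectrum Bounds on Redundancy

**Theorem 1.** For every given $\pi$ on $m\le n$ states, whp
$$R_\gets\ge c\min\Big\{1,\sqrt{\frac{\log n}{m}}\Big\}.$$

The proof is in Section V. For the upper bounds we need a coupling that is efficient when the PMFs have similar histograms of atom sizes.

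Let $\mathcal D_j$ be the family of intervals $(i2^{-j},(i+1)2^{-j}]$ with integers $i\ge0$. Given PMFs $\{P_y\}$ on $[n]$ and a scale $m$, define
$$N_y(I)=|\{x:mP_y(x)\in I\}|,\qquad \operatorname{osc}(I)=\max_yN_y(I)-\min_yN_y(I),$$
$$d_j=\sum_{I\in\mathcal D_j}\lceil\sup I\rceil^2\operatorname{osc}(I).$$

**Lemma 2.** For every integer $J\ge0$,
$$H^\star(\{P_y\})\le\min_yH(P_y)+\frac Cm\Big[\sum_{j=0}^J(j+1)2^{-j}d_j+(J+1)2^{-J}(n+m)\Big].$$

The construction matches atoms of nearly equal size from fine scales to coarse scales, in the spirit of dyadic matching [9]. Lemma 1 then handles what is left.

**Definition 3 (Flat Vectors).** A nonnegative vector $(t_i)$ with at most $m$ entries is *flat* if $\sum_it_i=m$ and $\sum_it_i^{200}\le C_0m$. Here $C_0$ is a fixed absolute constant, large enough for Lemma 3 below. Label the states so that $\pi_1$ is largest, and let $\beta=1-\pi_1$. The *bulk* of $\pi$ is the vector $(m\pi_i/\beta)_{i\ge2}$.

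**Theorem 2.** Let $\pi$ be given and let $n^{2/3}\le m\le e^7n$.

1. If $m\pi$ is flat, then $R_\gets\le C\sqrt{(\log n)/m}$ whp.
2. If the bulk of $\pi$ is flat, then $R_\to\le C\sqrt{(\log n)/n}$ whp.

Thus Theorem 1 is tight up to a constant factor in this range.

### B. Resolution of the Conjecture

We need three more lemmas. The first shows that the entropy constraint in Definition 2 produces at most one exceptional atom.

**Lemma 3.** For $\pi$ as in Definition 2, the following hold with probability tending to one as $m\to\infty$, uniformly in $h$.

1. The bulk of $\pi$ is flat.
2. $H(\pi)\ge\min\{h,\log m\}-3$.
3. If $h\ge\log m$, then $m\pi$ is flat and has at least $m/3$ entries in $[1/2,2]$.

**Lemma 4.** Let $\pi$ be given. If $m\le n$, then $R_0\le2m/n+n^{-1/2}$ whp. If $n^{2/3}\le m\le e^7n$ and $m\pi$ has at least $m/3$ entries in $[1/2,2]$, then $R_0\ge cm/n$ whp.

**Lemma 5.** If $m\ge n^{2/3}$ and the given $\pi$ has flat bulk, then whp
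$$T_\gets\ge\log n+\log\min\{m,n\}-C.$$

Put $m_n=n^{2/3}(\log n)^{1/3}$.

**Theorem 3.** There is an absolute constant $K$ for which the following hold in the random causal model.

1. If $m\le m_n/K$, then $T_0<T_\gets$ whp. This also holds for every given $\pi$.
2. If $h\le\log\min\{m,n\}-K$, then $T_0<T_\gets$ whp.
3. If $m\ge Km_n$ and $h\ge\min\{\log m,\ \log n+7\}$, then $T_0>T_\gets$ whp.

*Proof.* For Part 1, take $K$ large. Then for large $n$,
$$2m/n+n^{-1/2}<c\min\{1,\sqrt{(\log n)/m}\}.$$
Lemma 4 and Theorem 1 give $R_0<R_\gets$ whp.

For Part 2, we may assume $m\ge n^{2/3}$ by Part 1. We have $T_0\le\log n+h$, so Lemmas 3 and 5 apply.

For Part 3, suppose first that $m\ge e^7n$. Then $h\ge\log n+7$, and Lemma 3 gives $H(E)\ge\log n+4$ whp. By (1) and (3),
$$T_0\ge2\log n+4-\log3>2\log n+1\ge T_\gets.$$
If instead $m<e^7n$, then $h\ge\log m$. Lemmas 3 and 4 and Theorem 2 give, whp,
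$$R_0\ge cm/n>C\sqrt{(\log n)/m}\ge R_\gets,$$
because $m\ge Km_n$. ∎

The three parts cover every pair $(\log m,h)$ outside strips of bounded width.

**Corollary 1.** Fix any real $b$ and let $h=\log n+b$. The conjectured inequality fails whp whenever $Km_n\le m\le e^bn$. For $\pi$ uniform on the whole simplex, its threshold is
$$H(E)=\tfrac23\log n+\tfrac13\log\log n+O(1).$$

*Proof.* In both statements the entropy constraint is vacuous. Apply Parts 1 and 3 of Theorem 3, and Part 2 of Lemma 3. ∎

### C. Identifiability

Although the conjecture fails, the inference method works up to the conjectured scale.

**Theorem 4.** There is an absolute constant $K$ such that $T_\to<T_\gets$ whp in the random causal model in each of the following cases:

1. $m\le e^{-K}n$, with any $h$;
2. $h\le\log n-2K$, with any $m$;
3. $h\le\log n+b$ for a fixed $b\ge0$, with $m\ge e^{K+b}n$.

*Proof.* In Case 1, if $m\le n^{2/3}$, use Theorem 3 and $T_\to\le T_0$. Otherwise, Lemma 3 and Theorems 1 and 2 give, whp,
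$$R_\to\le C\sqrt{(\log n)/n}<c\sqrt{(\log n)/m}\le R_\gets.$$

In Case 2, we may assume $m>e^{-K}n$. By Lemmas 3 and 5, $T_\gets\ge2\log n-K-C$ whp. On the other hand, $T_\to\le T_0\le2\log n-2K$.

In Case 3, the same lemmas give $T_\gets\ge2\log n-C$ whp. Flatness of the bulk gives
$$h\ge\beta H(E\mid E\ne1)\ge\beta(\log m-C),$$
and hence $(1-\beta)\log n\ge K-C-o(1)$. Keep the largest noise atom, and couple the remaining parts of the rows using (3). This gives
$$T_\to\le\log n+H_b(\beta)+\beta(\log n+1)\le2\log n-K+C.\qquad∎$$

## IV. Comparison of Bounds

### A. Analytical Comparison

For $\pi$ uniform on the simplex and $n^{2/3}\le m\le n$, the results above give the following orders, whp.

| Model | Redundancy |
|---|---|
| True model | $\Theta(m/n)$ |
| Best reverse model | $\Theta(\sqrt{(\log n)/m})$ |
| Best forward model | $O(\sqrt{(\log n)/n})$ |

For $m_n\ll m\ll n$, the ordering is therefore $T_\to<T_\gets<T_0$. The true model pays for every collision $f(x,i)=f(x,i')$. The best forward model pays only for the fluctuation of these collisions between rows.

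### B. Examples

**Example 1 (A Constant Gap).** Let $m=n$ and let $E$ be uniform. The number of other noise states that collide with a given one converges to a Poisson variable $N$ of mean one. By the variance bound in the proof of Lemma 4, $R_0$ converges in probability to $\mathbb E\log(1+N)\approx0.573$. By Theorem 2, $R_\gets\to0$. So a reverse model beats the true one by about $0.83$ bits.

The results of [3], [4] assume nothing about $\pi$ except a bound on its entropy. Under that hypothesis alone, the inequality $T_0<T_\gets$ cannot be extended beyond $\log\log n+O(1)$.

**Example 2 (Worst-Case Noise).** Let $k=\lceil4\log n\rceil$ and $\delta=n^{-4}$. Spread mass $1-\delta$ equally over $k$ states, and mass $\delta$ equally over $\lceil e^{5/\delta}\rceil$ others. Then $H(E)=\log k+5+o(1)$.

Whp, $\min_xp(x)\ge n^{-5/2}$ and each $y$ receives between $1$ and $3k$ pairs $(x,i)$ with $i\le k$. Every column then satisfies
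$$\sum_x\min\{P_{X|Y}(x|y),s\}\le3ks+\min\{ns,1/n\}.$$
Lemma 1 gives $T_\gets\le\log n+\log(3k)+1+o(1)$, which is less than $T_0$ by (1).

### C. Concluding Remarks

We have not determined the constants in the thresholds. Theorem 4 also leaves the comparison of $T_\to$ with $T_\gets$ open when $m=\Theta(n)$ and $h>\log n-2K$. All results concern exact minima computed from the joint distribution. Sample complexity and the performance of approximate couplings are separate questions.

## V. Proof of Theorem 1

Fix $\pi$ and a PMF $p$ satisfying (1). The *pattern* of $y$ is the array $B^y_{xi}=1\{f(x,i)=y\}$. Its entries are independent Bernoulli variables of mean $1/n$. It determines $Z_y=nP_Y(y)$ and, when $Z_y>0$, the column $P_y=P_{X|Y=y}$.

*Step 1: Truncating the spectrum.* Choose $a>0$ so that $\{i:\pi_i\ge a\}$ and $\{i:\pi_i\le a\}$ both have $\pi$-mass at least $1/2$. Put $u=a/200$ and
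$$\Psi_y=\sum_xP_y(x)\log_+\frac{P_y(x)}u=\int_0^{\log(1/u)}\big(1-G_{P_y}(t)\big)\,dt.$$
By (2), $R_\gets$ is at least the integral of $\max_yG_{P_y}-\sum_yP_Y(y)G_{P_y}$. This integrand is nonnegative, so we may restrict to $t\le\log(1/u)$. Hence
$$R_\gets\ge\sum_yP_Y(y)\Big(\Psi_y-\min_{y'}\Psi_{y'}\Big), \tag{4}$$
where only indices with $Z_y>0$ occur.

*Step 2: Counting columns.* For $y\ne y'$, the pairs $(B^y_{xi},B^{y'}_{xi})$ are independent over $(x,i)$. Each is a binary pair with correlation $-1/(n-1)$. The maximal correlation between two arrays of independent pairs equals the largest maximal correlation of a single pair [10]. So any functions of $B^y$ and $B^{y'}$ have correlation at most $1/(n-1)$.

If a set of patterns has probability $\theta$, the number of $y$ with pattern in that set therefore has mean $n\theta$ and variance at most $2n\theta$. When $n\theta\to\infty$, this number is at least $n\theta/2$ whp.

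*Step 3: Regular columns.* Fix $y$ and omit it from the notation. Let $Z'$ be the contribution to $Z=\sum_{x,i}np(x)\pi_iB_{xi}$ from pairs with $np(x)\ge1$ and $\pi_i\ge a$. By (1), $\mathbb EZ'\ge1/4$ and $\mathbb EZ^2\le4$. The Paley–Zygmund and Markov inequalities give
$$\mathbb P[Z'\ge1/8]\ge1/256,\qquad \mathbb P[Z>64]\le1/1024.$$

Call a pattern *regular* if $Z'\ge1/8$ and $Z\le64$. This has probability at least $1/512$. In a regular column, entries of size at least $a/64>eu$ carry mass at least $1/512$, so $\Psi\ge1/512$.

Let $\psi_0\ge1/512$ be a median of $\Psi$ given regularity. By Step 2, whp at least $cn$ columns are regular with $\Psi_y\ge\psi_0$. Each has $P_Y(y)\ge1/(8n)$. Thus, whp,
$$P_Y(\{y:\Psi_y\ge\psi_0\})\ge c. \tag{5}$$

*Step 4: An exceptional column.* The states with $1/(4m)<\pi_i\le a$ have mass at least $1/4$. So for some integer $j\ge0$, with $b=2^j/(4m)$, the set
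$$\mathcal E=\{i:\ b<\pi_i\le2b,\ \pi_i\le a\}$$
has mass at least $2^{-j}/8$. Its size $k$ satisfies $kb^2\ge1/(64m)$. Put $\tau=\frac12\sqrt{(\log n)/k}$.

Modify a random pattern as follows. For each $x\in\mathcal X_0$ with $B_{xi}=0$ for all $i$, independently and with probability $\tau k/n$, set $B_{xi}=1$ for one uniformly chosen $i\in\mathcal E$. Let $\mathbb Q$ be the law of the result.

For each $x$, the $\chi^2$-divergence of the new law of $(B_{xi})_i$ from the old one is at most
$$(\tau k/n)^2+k\tau^2/n\le2k\tau^2/n.$$
The first term comes from the zero vector and the second from the $k$ unit vectors. By independence over $x$, the likelihood ratio of $\mathbb Q$ has second moment at most $e^{2k\tau^2}=\sqrt n$. By Cauchy–Schwarz, every set $\mathcal A$ of patterns satisfies
$$\mathbb P[\mathcal A]\ge\mathbb Q[\mathcal A]^2/\sqrt n. \tag{6}$$

Since $m\le n$, each $x\in\mathcal X_0$ is eligible for modification with probability at least $1/4$. The number of added entries is thus binomial with mean at least $c\sqrt{k\log n}$, and it exceeds half its mean whp. Each added entry increases $Z$ by an amount between $b/3200$ and $a/1600$.

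Suppose the original pattern is regular with $\Psi\le\psi_0$, and the number of added entries exceeds half its mean. This has probability at least $c$. Then $Z$ grows by a factor of at least $1+\delta$, where
$$\delta=c\sqrt{(\log n)/m}.$$
The new entries of the column are at most $8a/1600=u$, so they contribute nothing to $\Psi$. The old entries are divided by at least $1+\delta$. Hence the modified pattern has $\Psi\le\psi_0/(1+\delta)$.

By (6), an unmodified pattern has $Z>0$ and $\Psi\le\psi_0/(1+\delta)$ with probability at least $c/\sqrt n$. By Step 2, such a column exists whp. Now (4) and (5) give
$$R_\gets\ge c\,\psi_0\frac{\delta}{1+\delta}\ge c\min\Big\{1,\sqrt{\frac{\log n}m}\Big\}.\qquad∎$$

## Appendix

### A. Proof of Lemma 2

Multiply all masses by $m$. A PMF with scaled atoms $w$ has entropy $\log m+m^{-1}\sum\eta(w)$, where $\eta(w)=-w\log w$.

Put $\mu(I)=\min_yN_y(I)$. For $I\in\mathcal D_J$, let $k(I)=\mu(I)$. For $I\in\mathcal D_j$ with $j<J$ and halves $I',I''$, let
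$$k(I)=\mu(I)-\mu(I')-\mu(I'').$$
In the latter case $0\le k(I)\le\operatorname{osc}(I')+\operatorname{osc}(I'')$.

Process the intervals from level $J$ to level $0$. At $I$, create $k(I)$ atoms of size $\inf I$. In each $P_y$, subtract these from distinct unused entries lying in $I$, which we call their *hosts*. This is possible because exactly $\mu(I)$ entries in $I$ have been used once $I$ is processed.

Give an entry $w$ the weight $\lceil w\rceil^2$. In each $P_y$:

- the hosts of level $j<J$ have total weight at most $d_{j+1}$;
- there are at most $n$ hosts of level $J$;
- the entries never used have total weight at most $d_0$.

A host of level $j$ leaves a remainder of at most $2^{-j}$. The residual vectors $Q_y$ have equal mass and satisfy
$$\sum_x\min\{Q_y(x),s\}\le F(s):=d_0s+\sum_{j<J}d_{j+1}\min\{s,2^{-j}\}+n\min\{s,2^{-J}\}.$$
Refine them by Lemma 1. The resulting atoms $z$ satisfy $\sum\eta(z)\le\int_0^1F(s)\,ds/s$, and
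$$\int_0^1\min\{s,2^{-j}\}\frac{ds}s=2^{-j}(1+j\log2).$$

It remains to compare the atoms created first with any fixed $P_y$. If $w$ hosts $w'$, concavity gives
$$\eta(w')-\eta(w)\le(w-w')(1+\log w)\le(w-w')w.$$
These differences sum to at most $\sum_{j<J}2^{-j}d_{j+1}+2^{-J}m$. An unused entry contributes $-\eta(w)\le w^2$, for a total of at most $d_0$. Adding the three contributions proves the lemma. ∎

### B. Proof of Theorem 2

Put $L=n^{1/100}$ and $J=\lceil2\log_2n\rceil$. Both parts use the following form of Lemma 2.

**Lemma 6.** Let $m\le e^7n$ and $v\ge1$, and suppose all scaled entries $mP_y(x)$ are at most $L$. Let $\nu$ be a measure on $(0,\infty)$ with $\int(1+w)^6d\nu\le Cv$. Suppose that
$$\operatorname{osc}(I)\le C\sqrt{\nu(I)\log n}+Cn^{-1/10}\sqrt v\qquad(I\in\mathcal D_j,\ j\le J). \tag{7}$$
Then $H^\star(\{P_y\})\le\min_yH(P_y)+C\sqrt{v\log n}/m$.

*Proof.* Cauchy–Schwarz gives
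$$\sum_{I\in\mathcal D_j}\lceil\sup I\rceil^2\sqrt{\nu(I)}\le\Big(\sum_I\lceil\sup I\rceil^6\nu(I)\Big)^{1/2}\Big(\sum_I\lceil\sup I\rceil^{-2}\Big)^{1/2}\le C\sqrt{2^jv}.$$
Only intervals meeting $(0,L]$ contribute to $d_j$. Hence
$$d_j\le C\sqrt{2^jv\log n}+C2^jL^3n^{-1/10}\sqrt v.$$
Apply Lemma 2, noting that $J^2L^3n^{-1/10}\to0$. ∎

For a flat vector $(t_i)$, define the *loads* $V_{xy}=\sum_it_i1\{f(x,i)=y\}$, and put $\alpha=m/n$. For any $m$, flatness and Rosenthal's inequality give
$$\mathbb EV_{xy}=\alpha,\qquad \operatorname{Var}V_{xy}\le C\alpha,\qquad \mathbb EV_{xy}^r\le C(\alpha+\alpha^r)\quad(1\le r\le6). \tag{8}$$
When $m\le e^7n$, each $t_i$ is at most $Cn^{1/200}$, and a load has more than $\log n$ nonzero terms with probability $O(n^{-10})$. Thus
$$\mathbb P[V_{xy}>Cn^{1/200}\log n]=O(n^{-10}). \tag{9}$$

*Part 1: The columns.* Take $t=m\pi$, and do not condition on $p$. For fixed $y$, the variables $W_x=\xi_xV_{xy}$ are independent copies of a variable $W$. The scaled entries of the column are $W_x/\lambda_y$, where $\lambda_y=\sum_xW_x/m$.

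By (9), $\mathbb P[W>L/2]=O(n^{-10})$. By (8), $n\mathbb EW=m$ and $n\mathbb EW^2\le Cm$. Truncation at $L/2$ therefore changes the mean of $\sum_xW_x$ by $o(1)$. Bernstein's inequality shows that whp, for all $y$,
$$|\lambda_y-1|\le C\sqrt{(\log n)/m}, \tag{10}$$
and all scaled entries are at most $L$.

On $(0,\infty)$ define $\nu_0(I)=n\mathbb P[W\in I]$ and $\nu(I)=n\mathbb P[2W\in I]$. Both measures are atomless and have mass at most $m$. By (8), $\int(1+w)^6d\nu\le Cm$.

Partition $(0,\infty)$ into at most $m+1$ intervals of $\nu_0$-measure at most one. Apply Bernstein's inequality to every union of consecutive parts, and sandwich a general interval between two such unions. Whp, for all $y$ and all intervals $I\subset(0,\infty)$,
$$\big|\,|\{x:W_x\in I\}|-\nu_0(I)\big|\le C\sqrt{\nu_0(I)\log n}+C\log n. \tag{11}$$

For $|\lambda-1|\le1/4$ and $s\ge0$, we have $|\lambda e^{-\lambda s}-e^{-s}|\le C|\lambda-1|e^{-s/2}$. Conditioning on the load gives
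$$|\nu_0(\lambda I)-\nu_0(I)|\le C|\lambda-1|\,\nu(I),\qquad \nu_0(\lambda I)\le C\nu(I).$$
Apply (11) to $\lambda_yI$, and use (10) and $\nu(I)\le m$. This yields
$$|N_y(I)-\nu_0(I)|\le C\sqrt{\nu(I)\log n}+C\log n.$$
So (7) holds with $v=m$. Since $H(X|Y)\ge\min_yH(P_{X|Y=y})$, Lemma 6 proves Part 1.

*Part 2: The rows.* Take $t$ to be the bulk of $\pi$, and put $v=m^2/n\ge n^{1/3}$. Let $\tilde P_x$ be the law of $f(x,E)$ given $E\ne1$, so that $m\tilde P_x(y)=V_{xy}$. By (9), whp all these entries are at most $L$.

Fix $x$ and an interval $I\subset(0,\infty)$, with indicator $g$. Then $N_x(I)=\sum_yg(V_{xy})$. Reveal the values $f(x,i)$ one at a time, and let $(\mathcal F_i)$ be the resulting filtration. Let $V^{(i)}_y$ be the load at $y$ without state $i$, and put $\ell_i=V^{(i)}_{f(x,i)}$. Then
$$N_x(I)=\sum_yg(V_y^{(i)})+g(t_i)+D_i,\qquad D_i=g(\ell_i+t_i)-g(\ell_i)-g(t_i).$$

Only $D_i$ depends on $f(x,i)$, and $D_i=0$ when $\ell_i=0$. So the increments of the Doob martingale of $N_x(I)$ are bounded by $3$. Their conditional variances sum to at most $2\mathcal V$, where
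$$\mathcal V=\sum_i\mathbb E[A_i\mid\mathcal F_{i-1}],\qquad A_i=\frac1n\sum_{y:\,V_y^{(i)}>0}\Big(g(V_y^{(i)}+t_i)+g(V_y^{(i)})+g(t_i)\Big).$$

The formula $\nu(I)=\mathbb E\mathcal V$ defines a measure that does not depend on $x$. At most $m$ loads in a row are nonzero, so (8) gives
$$\int(1+w)^6d\nu\le\frac Cn\sum_i\big(m(1+t_i)^6+m\big)\le Cv.$$

Changing one value of $f(x,\cdot)$ changes each $A_i$ by at most $6/n$, and hence changes $\mathcal V$ by at most $6m/n$. By McDiarmid's inequality, except with probability $n^{-10}$,
$$\mathcal V\le\nu(I)+Cv\sqrt{(\log n)/m}.$$

We now use Freedman's inequality [11]. A martingale with increments bounded by $3$ deviates by at least $z$, while its conditional variances sum to at most $\sigma^2$, with probability at most $2\exp(-z^2/(2\sigma^2+2z))$. So, except with probability $O(n^{-10})$,
$$|N_x(I)-\mathbb EN_x(I)|\le C\sqrt{\nu(I)\log n}+C\sqrt{v\log n}\Big(\frac{\log n}m\Big)^{1/4}+C\log n.$$
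The last two terms are $O(n^{-1/10}\sqrt v)$. A union bound over the $n$ rows and the $O(n^2L)$ relevant intervals gives (7). By Lemma 6, whp,
$$H^\star(\{\tilde P_x\})\le\min_xH(\tilde P_x)+C\sqrt{(\log n)/n}.$$

Finally, let $S=1\{E=1\}$. Keeping the largest noise atom gives
$$H^\star(Y|X)\le H_b(\beta)+\beta H^\star(\{\tilde P_x\})\le H(Y,S|X)+C\sqrt{(\log n)/n}.$$
The estimate $1\{Y=f(X,1)\}$ of $S$ has expected error probability at most $1/n$. By the inequalities of Fano and Jensen, $\mathbb EH(S|X,Y)\le H_b(1/n)$. So $H(S|X,Y)\le n^{-1/2}$ whp, which proves Part 2. ∎

### C. Proof of Lemma 3

*Part 1.* By symmetry, take $\pi$ uniform on
$$\Omega=\{\pi:H(\pi)\le h,\ \pi_1=\max_i\pi_i\},$$
with coordinates $\pi_2,\dots,\pi_m$. Fix $t\ge4$ and a set $S\subseteq\{2,\dots,m\}$ of size $k\ge1$. Let $\Omega_S\subseteq\Omega$ be the event that $m\pi_i/\beta\ge t$ for all $i\in S$. It is empty unless $kt\le m$, which we now assume.

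Put $\varepsilon=kt/(24m\log(et))$. Transform $\pi\in\Omega_S$ in two steps, with $\pi_1$ absorbing the change in mass:

1. halve the coordinates in $S$;
2. multiply the coordinates outside $S\cup\{1\}$ by $1+\varepsilon$.

We claim that the entropy does not increase. Put
$$\sigma=\sum_{i\in S}\pi_i,\qquad \pi_1'=\pi_1+\sigma/2,\qquad M=m\pi_1'/\beta\ge t.$$
The function $\phi(z)=z\log(e\pi_1'/z)$ is concave and increasing on $[0,\pi_1']$.

Perform the first step continuously, moving a fraction $s\in[0,1/2]$ of each coordinate in $S$. The entropy decreases at rate
$$\sum_{i\in S}\pi_i\log\frac{\pi_1+s\sigma}{(1-s)\pi_i}\ge0.$$
For $s\ge1/4$, the logarithm is at least
$$\log\frac43+\log_+\frac{\pi_1'}{2\pi_i}\ge\frac16\log\frac{e\pi_1'}{\pi_i}.$$
So the first step lowers the entropy by at least
$$\frac1{24}\sum_{i\in S}\phi(\pi_i)\ge\frac{kt\beta}{24m}\log\frac{eM}t.$$

The second step is feasible because $\varepsilon\beta\le\sigma/2$. By concavity of entropy and Jensen's inequality, it raises the entropy by at most
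$$\varepsilon\sum_{i\ge2}\phi(\pi_i)\le\varepsilon\beta\log(eM).$$
Since $\log(eM)\le\log(eM/t)\log(et)$, the claim follows.

The transformation is linear, with determinant $2^{-k}(1+\varepsilon)^{m-1-k}$. It maps $\Omega_S$ into $\{H\le h\}$, whose volume is $m$ times that of $\Omega$. Therefore
$$\mathbb P[\Omega_S]\le m2^k\exp(-ckt/\log t).$$

Take $k=\lceil m/t^{201}\rceil$. There are at most $(et^{201})^k$ choices of $S$, and $kt\ge m^{1/201}$. So for a large absolute constant $t_0$, all $t\in[t_0,m]$ and large $m$, the probability that $k$ bulk entries are at least $t$ is at most $m\exp(-m^{1/300})$.

Take a union bound over the powers of two in $[t_0,m]$. With probability tending to one, for each such $t$, fewer than $m/t^{201}$ bulk entries are at least $t$. Summing over these ranges proves flatness.

*Part 2.* Let $h'=\min\{h,\log m\}$. On the open simplex, consider the flow that replaces $\pi$ at time $s$ by the normalization of $(\pi_i^{\exp(-s)})_i$. Its velocity is
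$$\dot\pi_i=\pi_i\big(\log(1/\pi_i)-H(\pi)\big).$$
The entropy grows at rate $\operatorname{Var}(\log\pi_E)\le C\log^2m$. The divergence on the simplex is
$$\sum_i\log(1/\pi_i)-mH(\pi)-(m-1)\ge m\big(\log m-H(\pi)-1\big).$$
In time $1/(C\log^2m)$, the flow maps $\{H\le h'-3\}$ into $\{H\le h'-2\}$, and the divergence is at least $m$ throughout. Hence
$$\mathbb P[H(\pi)\le h'-3]\le\exp\big(-m/(C\log^2m)\big).$$

*Part 3.* Here $\pi$ is a normalized vector of independent exponentials. Both claims follow from the law of large numbers, since $e^{-1/2}-e^{-2}>1/3$. ∎

### D. Proof of Lemma 4

Fix $p$ satisfying (1). We have $R_0=\sum_xp(x)\rho_x$, where the variables $\rho_x=H(E\mid f(x,E))$ are independent, identically distributed and lie in $[0,\log m]$. Writing $\bar\rho$ for their mean,
$$\mathbb ER_0=\bar\rho,\qquad \operatorname{Var}R_0\le\frac{3\bar\rho\log m}n.$$

Let $o_i$ be the total mass of the states $i'\ne i$ with $f(x,i')=f(x,i)$. Then
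$$\rho_x=\sum_{i:\,\pi_i>0}\pi_i\log(1+o_i/\pi_i)\le\sum_io_i,$$
so $\bar\rho\le m/n$.

For the lower bound, consider the states with $m\pi_i\in[1/2,2]$. Each collides with another such state with probability at least $cm/n$. It then contributes at least $\log(5/4)/(2m)$ to $\rho_x$. So $\bar\rho\ge cm/n$. Chebyshev's inequality gives both claims. ∎

### E. Proof of Lemma 5

Fix $p$ satisfying (1). We have $\mathbb E\|P_Y\|^2\le1/n+\|p\|^2\le4/n$, so $\mathbb EH(Y)\ge\log(n/4)$ by Jensen's inequality. Changing $f(x,\cdot)$ for one $x$ changes $H(Y)$ by at most
$$p(x)\log n+H_b(p(x))=O(\log^2n/n).$$
By McDiarmid's inequality, $H(Y)\ge\log n-2$ whp.

Whp the map $f(\cdot,1)$ is not onto. Condition on this map and choose a value $y$ that it misses. The column at $y$ is proportional to the independent variables $W_x=np(x)V_{xy}$, where the loads are formed from the bulk of $\pi$.

By (1) and (8), $\sum_xW_x$ has mean $m$ and variance at most $Cm$. Likewise, $\sum_xW_x^2$ has mean at most $Cn(\alpha+\alpha^2)$ and variance at most $Cn(\alpha+\alpha^4)$. Chebyshev's inequality gives, whp, $P_Y(y)>0$ and
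$$\|P_{X|Y=y}\|^2\le\frac{Cn(\alpha+\alpha^2)}{m^2}=C\Big(\frac1m+\frac1n\Big).$$
By (2),
$$H^\star(X|Y)\ge H(P_{X|Y=y})\ge\log\min\{m,n\}-C.$$
Adding the bound on $H(Y)$ completes the proof. ∎
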